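\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\Z}{\mathbb Z}
\newcommand{\tp}{\tilde\pi}
\newcommand{\tF}{\widetilde F}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\lk}{\operatorname{lk}}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The skein relation for Milnor's $\mu$-invariants]
{A short proof of the skein relation\\ for Milnor's $\mu$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Polyak's skein relation expresses the jump of a Milnor invariant of a
string link under a crossing change as a product of two invariants of
lower degree. We obtain it by subtracting two group elements, $amb$ and
$ab$, where $m$ is a meridian. The proof uses neither free differential
calculus nor the Wirtinger presentation, and it has no cases.
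\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some history}
Milnor \cite{Mi,Mi2} generalized the linking number by expanding a
parallel of a link component as a non-commutative power series. For
closed links the coefficients are invariant only modulo those of lower
degree. For the string links of Habegger and Lin \cite{HL} they are
well-defined integers, the $\mu$-invariants.

In 2005 Polyak \cite{Po} found a skein relation for the $\mu$-invariants
with distinct indices. Mellor \cite{Me} used it to study their weight
systems, and Kravchenko and Polyak \cite{KP} used it to identify
$\mu$-invariants with certain counts of trees in Gauss diagrams.

We know of two earlier proofs. Polyak converts the invariants into
iterated Fox derivatives and reads Wirtinger words off the diagram, in
two cases according to which strand is on top. He then applies a formula,
left as an exercise, for the change of an iterated derivative when a
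letter is inserted into a word. Dye and Kauffman \cite{DK}, in order to
cover virtual links, start from the Wirtinger presentation and compute
with Magnus expansions, using several lemmas on inverses and conjugates
of power series.

\subsection{Brief statement of results}
We prove Polyak's theorem (Theorem \ref{main}) without these
computations. If two arcs $l_\pm$ differ at one crossing with a string
$L_j$, then in the link group
$$l_+=a\,m_j\,b,\qquad l_-=ab,$$
where $m_j$ is the canonical meridian of $L_j$, and $a,b$ become the two
splittings of the crossing when $L_j$ is removed. The reason is that a
tube around $L_j$, with its core deleted, has infinite cyclic fundamental
group; it does not matter which strand is on top. Hence
$l_+-l_-=a(m_j-1)b$ in the group ring. The Magnus expansion turns $m_j-1$
into a single variable, and each skein relation is one coefficient of the
resulting identity.

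The paths $a$ and $b$ are not new: they correspond to the words $vu^{-1}$
and $uw$ in \cite{Po}. The use of the Magnus expansion in place of Fox
derivatives goes back to \cite{DK}. Viewing a crossing change as a factor
$m-1$ is a familiar idea from the theory of finite type invariants, in
which $\mu$-invariants were placed by Bar-Natan \cite{BN} and Lin
\cite{Li}. The simplification here is to factor both arcs through the
same $a$ and $b$, and to subtract before taking any coefficient. The only
result quoted in the proof is the theorem of Habegger and Lin that is
needed to define the invariants. As in \cite{Po}, all links are
classical.

\section{Preliminaries}

This section recalls the definitions used in \cite{Po}.

\subsection{String links and loose components}
Let $C=D^2\times[0,1]$, where $D^2$ is the unit disc of the $xy$-plane,
and fix interior points $p_1,\dots,p_n$ of $D^2$, in this order on the
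$x$-axis. A \emph{string link} $L=L_1\cup\dots\cup L_n$ consists of
disjoint properly embedded arcs in $C$, with $L_i$ running from
$p_i\times1$ down to $p_i\times0$. A \emph{loose component} is one more
oriented arc $l$ in $C-L$, which starts on the top disc and ends on the
top or the bottom disc. Its ends lie in the plane $y=0$. Diagrams are
drawn in this plane and viewed from the side $y>0$.

The \emph{front} of the cylinder is the set
$(\partial C\cap\{y\ge0\})-L$. It is a disc with finitely many boundary
points removed, so it is contractible. Let $\pi=\pi_1(C-L)$, with base
point in the front. Any path in $C-L$ with both ends in the front
determines an element of $\pi$, obtained by joining its ends to the base
point within the front. We denote the path and the element by the same
letter. Concatenation of paths, read from left to right, gives the
product in $\pi$.

In particular, a loose component defines an element of $\pi$. So does a
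small circle around $p_i\times1$ in the top disc, started at a point of
the front and oriented to have linking number $+1$ with $L_i$. This
element is the \emph{canonical meridian} $m_i$.

\subsection{Magnus expansion}
Let $F$ be the free group on $x_1,\dots,x_n$. The \emph{reduced group}
$\tF$ is the quotient of $F$ in which, for each $i$, all conjugates of
$x_i$ commute with each other. Define $\tp$ from $\pi$ in the same way,
with $m_i$ in place of $x_i$. Habegger and Lin \cite{HL} proved that
\emph{the map $x_i\mapsto m_i$ induces an isomorphism $\tF\to\tp$.}

Let $\tZ$ be the ring of integer polynomials in non-commuting variables
$X_1,\dots,X_n$, modulo all monomials with a repeated variable. The
ideal generated by any one $X_i$ has square zero, so $x_i\mapsto1+X_i$
defines a homomorphism from $\tF$ to the group of units of $\tZ$.
Composing it with $\pi\to\tp\cong\tF$ gives the \emph{Magnus expansion}
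$\theta_L\colon\pi\to\tZ$, which satisfies
$$\theta_L(gh)=\theta_L(g)\,\theta_L(h),\qquad \theta_L(m_i)=1+X_i .$$

\subsection{Milnor's $\mu$-invariants}\label{mu}
Let $g$ be a path in $C-L$ with ends in the front, for instance a loose
component. For distinct indices $i_1,\dots,i_r$, the \emph{Milnor
invariant} $\mu_{i_1\dots i_r}(L,g)$ is the coefficient of
$X_{i_1}\cdots X_{i_r}$ in $\theta_L(g)$. For the empty sequence it is
the constant term, which equals $1$.

A string whose index does not occur may be removed, the other strings
keeping their labels:
\begin{equation}\label{forget}
\mu_{i_1\dots i_r}(L,g)=\mu_{i_1\dots i_r}(L-L_j,g)
\qquad\text{if } j\notin\{i_1,\dots,i_r\}.
\end{equation}
Indeed, the inclusion $C-L\subset C-(L-L_j)$ kills $m_j$ and preserves
the other meridians. It therefore induces a map of reduced groups, which
erases the letters $m_j^{\pm1}$ from a word representing $g$. On Magnus
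expansions this is the substitution $X_j=0$.

\section{The skein relation}

\subsection{Main theorem}
Let $l_+$ and $l_-$ be loose components for $L$, whose diagrams differ
only at one crossing $d$ with a string $L_j$. The crossing is positive
for $l_+$ and negative for $l_-$. Splitting it produces two loose
components for $L-L_j$, shown in Figure \ref{split}. The arc $l_\infty$
follows $l_\pm$ as far as $d$, and then runs backwards along $L_j$ to the
top. The arc $l_0$ follows $L_j$ from the top as far as $d$, and then
runs along the rest of $l_\pm$.

\begin{figure}[htb]\centering
\begin{tikzpicture}[>=stealth,scale=.9]
\draw[very thick] (-.8,0)--(-.15,0);
\draw[very thick,->] (.15,0)--(.8,0);
\draw[->] (0,.8) node[right]{$L_j$}--(0,-.8);
\node at (0,-1.2){$l_+$};
\begin{scope}[xshift=3cm]
\draw[very thick,->] (-.8,0)--(.8,0);
\draw (0,.8) node[right]{$L_j$}--(0,.15);
\draw[->] (0,-.15)--(0,-.8);
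\node at (0,-1.2){$l_-$};
\end{scope}
\begin{scope}[xshift=6cm]
\draw[very thick,->,rounded corners] (-.8,0)--(0,0)--(0,.8);
\node at (0,-1.2){$l_\infty$};
\end{scope}
\begin{scope}[xshift=8.5cm]
\draw[very thick,->,rounded corners] (0,.8)--(0,0)--(.8,0);
\node at (0,-1.2){$l_0$};
\end{scope}
\end{tikzpicture}
\caption{A crossing and its two splittings. The loose component may also
cross $L_j$ from right to left.}\label{split}
\end{figure}

\begin{thm}[Polyak \cite{Po}]\label{main}
Let $i_1,\dots,i_r$ be distinct indices, and suppose that $j=i_k$, where
$1\le k\le r$. Then
\begin{multline*}
\mu_{i_1\dots i_r}(L,l_+)-\mu_{i_1\dots i_r}(L,l_-)\\
=\mu_{i_1\dots i_{k-1}}(L-L_j,l_\infty)\cdot
\mu_{i_{k+1}\dots i_r}(L-L_j,l_0).
\end{multline*}
\end{thm}

An invariant with no indices equals $1$, so this includes the cases
$k=1$, $k=r$ and $r=1$, which are listed separately in \cite{Po}.

\begin{ex}
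Let $L$ be the trivial string link with two strings. Let $l_+$ pass under
$L_1,L_2,L_1,L_2$ in turn, with signs $+,+,-,-$, and over $L$ at all
other crossings. Then $l_+=m_1m_2m_1^{-1}m_2^{-1}$, as for the Borromean
rings. Take $d$ to be the second underpass. Then $l_-=m_2^{-1}$, while
$l_\infty=m_1$ and $l_0=m_1^{-1}$ in the complement of $L_1$. The theorem
gives
$$\mu_{12}(L,l_+)=\mu_1(L_1,l_\infty)=1,\qquad
\mu_{21}(L,l_+)=\mu_1(L_1,l_0)=-1,$$
which agrees with $\theta_L(l_+)=1+X_1X_2-X_2X_1$.
\end{ex}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}
Let $T$ be a thin solid tube around $L_j$, disjoint from the other
strings. Perform the crossing change inside $T$, so that $l_\pm=vs_\pm w$
for two short arcs $s_\pm$ in $T-L_j$ with common ends. Let $u$ be a path
in $T-L_j$ from the starting point of the circle $m_j$, which we draw in
the top of $T$, to the starting point of $s_\pm$. Put
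$$a=vu^{-1},\qquad b=us_-w .$$
The loop $us_+s_-^{-1}u^{-1}$ lies in $T-L_j$, and its linking number
with $L_j$ is $\lk(l_+,L_j)-\lk(l_-,L_j)=1$. The linking number
identifies $\pi_1(T-L_j)$ with $\Z$, so this loop is homotopic to $m_j$.
Thus in $\pi$ we have (see Figure \ref{finger})
\begin{equation}\label{factor}
l_+=a\,m_j\,b,\qquad l_-=ab .
\end{equation}
Apply $\theta_L$ and subtract:
\begin{equation}\label{jump}
\theta_L(l_+)-\theta_L(l_-)=\theta_L(a)\,X_j\,\theta_L(b).
\end{equation}
The variable $X_j$ occurs in $X_{i_1}\cdots X_{i_r}$ only in the $k$-th
place. So the coefficient of this monomial on the right of \eqref{jump}
is
$$\mu_{i_1\dots i_{k-1}}(L,a)\cdot\mu_{i_{k+1}\dots i_r}(L,b).$$
By \eqref{forget}, we may replace $L$ by $L-L_j$ in both factors. The
paths $a$ and $b$ differ from $l_\infty$ and $l_0$ only by subpaths in
$T$, which is simply connected and misses $L-L_j$. Hence, after sliding
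the starting point of $u$ along the front to $p_j\times1$, they are
homotopic to $l_\infty$ and $l_0$ in the complement of $L-L_j$.
\end{proof}

\begin{figure}[htb]\centering
\begin{tikzpicture}[>=stealth,scale=.9]
\foreach \s in {0,5}{
  \draw[gray] (\s-1.4,2)--(\s+1.4,2);
  \node at (\s-.65,.9){$a$};
  \node at (\s+.65,.9){$b$};
  \node[right] at (\s,-.5){$L_j$};}
\draw[->] (0,2)--(0,-.6);
\draw[very thick,rounded corners]
  (-1.4,0)--(-.35,0)--(-.35,1.7)--(-.1,1.7);
\draw[very thick,rounded corners,->]
  (.1,1.7)--(.35,1.7)--(.35,0)--(1.4,0);
\node at (0,-1.15){$l_+=a\,m_j\,b$};
\draw (5,2)--(5,1.82);
\draw[->] (5,1.58)--(5,-.6);
\draw[very thick,rounded corners,->]
  (3.6,0)--(4.65,0)--(4.65,1.7)--(5.35,1.7)--(5.35,0)--(6.4,0);
\node at (5,-1.15){$l_-=ab$};
\end{tikzpicture}
\caption{The crossing, pulled along $L_j$ to the top of the cylinder.}
\label{finger}
\end{figure}

\begin{rem}
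The argument also handles repeated indices. By Stallings' theorem
\cite{St} (see also \cite{HL}), the map $x_i\mapsto m_i$ induces
isomorphisms $F/F_q\to\pi/\pi_q$ of all lower central series quotients.
So $\theta_L$ can be defined with values in the full ring of
non-commutative power series, and \eqref{forget} holds for the same
reason as before, with $\pi/\pi_q$ in place of $\tp$. Since
\eqref{factor} holds in $\pi$ itself, \eqref{jump} remains true. For an
arbitrary sequence of indices it gives
$$\mu_{i_1\dots i_r}(L,l_+)-\mu_{i_1\dots i_r}(L,l_-)
=\sum_{k:\ i_k=j}\mu_{i_1\dots i_{k-1}}(L,a)\cdot
\mu_{i_{k+1}\dots i_r}(L,b).$$
In particular, Theorem \ref{main} holds whenever $j$ occurs exactly once
in the sequence, even if other indices repeat.
\end{rem}

\end{document}
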